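\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Kab}{K^{\mathrm{ab}}}

\title[Trace fields over abelian closures]{Trace fields of two-bridge links and punctured torus bundles over abelian closures of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for any number field $K$, only finitely many hyperbolic two-bridge links, and only finitely many commensurability classes of hyperbolic once-punctured torus bundles, have invariant trace field contained in the maximal abelian extension $\Kab$. The same holds for trace fields of bounded degree over $\Kab$, uniformly as $K$ ranges over number fields of bounded degree.
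\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{invariant trace field} $k(M)$ of an orientable hyperbolic $3$-manifold $M=\mathbb{H}^3/\Gamma$ of finite volume is the field generated by the squares of the traces of the elements of $\Gamma$. It is a number field, and depends only on the commensurability class of $M$ (see~\cite{MR}). Two standard families in which to study it are the two-bridge link complements and the once-punctured torus bundles. Gehring, Maclachlan and Martin~\cite{GMM} showed that there are just four arithmetic two-bridge links, and Bowditch, Maclachlan and Reid~\cite{BMR} that the arithmetic once-punctured torus bundles form three commensurability classes. In these examples $k(M)$ is imaginary quadratic. More generally, the estimates of Bowditch~\cite{Bowditch} and Northcott's theorem easily give finiteness in both families once the degree of $k(M)$ is bounded.

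It is natural to ask how often $k(M)$ is abelian over $\QQ$, with no restriction on its degree. Such manifolds are special: for example, their Chern--Simons invariants are rational, by a theorem of Neumann and Yang~\cite{NY}. Northcott's theorem is of no help here, and to our knowledge it was not known in either family whether there are infinitely many commensurability classes of examples. We show that there are not, even under a much weaker hypothesis. Call a number field $k$ \emph{$d$-nearly abelian} if there is a number field $K$ with
\[[K:\QQ]\leq d\qquad\text{and}\qquad [k\Kab:\Kab]\leq d.\]

\begin{theorem}\label{thm:main}
Let $d\geq 1$. Only finitely many hyperbolic two-bridge links have $d$-nearly abelian invariant trace field. The orientable hyperbolic once-punctured torus bundles with $d$-nearly abelian invariant trace field lie in finitely many commensurability classes.
\end{theorem}

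In particular, in both families the least index of an abelian subgroup in the Galois group of the normal closure of $k(M)$ tends to infinity. One has to count bundles up to commensurability because of cyclic covers. Some restriction on the topology is also needed, since the fully augmented pretzel links have infinitely many different invariant trace fields, all abelian~\cite{MMT}.

The theorem is proved by studying the Markoff surface
\[X:\quad x^2+y^2+z^2=xyz,\]
on which the mapping class group of the punctured torus acts. The proof also shows that each pseudo-Anosov automorphism of $X$ has only finitely many periodic points defined over $d$-nearly abelian fields.

The closest earlier results come from arithmetic dynamics. Dvornicich and Zannier~\cite{DZ} treated preperiodic points of polynomials over cyclotomic closures, and Ji, Xie and Zhang~\cite{JXZ} showed that the cyclotomic periodic points of an automorphism of H\'enon type are not Zariski dense. Over $\Kab$, Ferraguti and Pagano~\cite{FP} proved the Bogomolov property for canonical heights on $\mathbb{P}^1$, and Zhang~\cite{Zhang} for the critical height on moduli spaces of polynomials. Each of these concerns one map or one height function, whereas Theorem~\ref{thm:main} has to be uniform over a whole group of automorphisms.

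Our argument runs as follows; it is not effective. The holonomy of $M$ gives a sequence of points $P_k\in X$, with $P_{k+1}=F_{a_k}(P_k)$, where the $a_k$ are the partial quotients of a continued fraction describing $M$ and the $F_a$ are automorphisms of $X$. An escape argument at each place shows that the coordinates of $P_k$ are algebraic integers with bounded conjugates. As in the treatment of critical orbits by Ingram and Mello~\cite{IM}, the point is that the bound is independent of $k$, while the degree of $P_k$ as a polynomial in $P_0$ is not. Products of these coordinates supply about $R^2$ independent polynomials of degree $R$ whose values at $P_0$ have size only $R^{O(1)}$.

If $P=P_0$ is defined over a nearly abelian field, then by congruences of Amoroso and Zannier~\cite{AZ} it has a Galois conjugate $P'$ which is $3$-adically close to the image of $P$ under a power of Frobenius. An auxiliary polynomial built from the products above confines the pairs $(P,P')$ to a subvariety of $X\times X$ of dimension at most two. If there are infinitely many pairs, some component of this subvariety is preserved by a word in the $F_a$, and we show that it is then the graph of an automorphism of $X$. The congruence now forces the points $P$ to reduce into a curve modulo $3$, and a second auxiliary polynomial shows that this is impossible.

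Two things have been left out of this outline. It requires the $a_k$ to be bounded, which we deduce from the fact that a large partial quotient produces a unit of small height. Also, the sequence attached to a link is finite, so we work throughout with long finite stretches of orbits, and use the dihedral quotients of the link group to show that such a stretch never repeats a point.

\section{Markoff maps and holonomy}

Following Bowditch~\cite{Bowditch}, a \emph{Markoff map} with values in a field is a function $\phi$ on the primitive vectors of $\ZZ^2$ such that $\phi(-v)=\phi(v)$ and, for every basis $v,w$,
\begin{equation}\label{eq:markoff}
\begin{aligned}
\phi(v+w)+\phi(v-w)&=\phi(v)\phi(w),\\
\phi(v+w)\,\phi(v-w)&=\phi(v)^2+\phi(w)^2.
\end{aligned}
\end{equation}
We view primitive vectors up to sign as the vertices of the Farey tessellation, and bases as its edges. For a fixed basis $v,w$, the assignment $\phi\mapsto(\phi(v),\phi(w),\phi(v+w))$ is a bijection from Markoff maps to points of $X$. Induction using the first equation in~\eqref{eq:markoff} shows that $\phi(mv+nw)$ is given by an integer polynomial of degree at most $|m|+|n|$ in the coordinates of this point. The Markoff map attached to the generic point of $X$ will be called \emph{universal}.

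An \emph{itinerary} is a sequence $\mathbf{a}=(a_k)$ of positive integers, indexed either by $\{1,\dots,n\}$ or by $\ZZ$. Starting from a basis $v_0,v_1$, it defines vectors $v_k$ by
\[v_{k+1}=a_kv_k+v_{k-1}.\]
Given a Markoff map $\phi$, we put
\[x_k=\phi(v_k),\qquad P_k=\bigl(x_{k-1},\,x_k,\,\phi(v_{k-1}+v_k)\bigr)\in X.\]
Then $P_{k+1}=F_{a_k}(P_k)$, where $F_a$ is an automorphism of $X$ over $\ZZ$ depending only on $a$. A \emph{positive word} is a non-empty composition of maps $F_a$.

\begin{lemma}\label{lem:holonomy}
Let $M$ be an orientable hyperbolic once-punctured torus bundle, or a hyperbolic two-bridge link complement. There are a Markoff map with values in a subfield of $\CC$ of degree at most $8$ over $k(M)$, and an itinerary, with the following properties.
\begin{enumerate}
\item\label{it:bundle} For a bundle, the itinerary is indexed by $\ZZ$, there is an $n\geq 1$ with $x_{k+n}=\pm x_k$ for all $k$, and no $x_k$ lies in the real interval $(-2,2)$. The point $P_0$ determines the commensurability class of $M$.
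\item\label{it:link} For a link, the itinerary $(a_1,\dots,a_n)$ determines the link, $x_0=x_{n+1}=0$, and none of $x_1,\dots,x_n$ lies in $(-2,2)$. The points $P_2,\dots,P_n$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
For a bundle, lift the holonomy of the fibre group, which is free of rank two, to $\mathrm{SL}_2(\CC)$. The commutator of the generators has trace $-2$, so the traces of the primitive elements define a Markoff map on the first homology of the fibre~\cite{Bowditch}. The squares of its values lie in $k(M)$, and three values generate the rest, which gives the degree bound. Primitive elements are not peripheral, so they are loxodromic. Up to sign, the monodromy $\Phi\in\mathrm{SL}_2(\ZZ)$ is conjugate to an alternating product of positive powers of the two elementary matrices. Hence there are a basis and a periodic itinerary with $\Phi v_k=\pm v_{k+n}$. The monodromy is realized by conjugation in $\mathrm{PSL}_2(\CC)$, so $x_{k+n}=\pm x_k$. Finally, $P_0$ determines the fibre group up to conjugacy. Its normalizer in $\mathrm{PSL}_2(\CC)$ is discrete, and so contains the lattice $\pi_1(M)$ with finite index.

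Now let $M$ be the complement of the two-bridge link of slope $r\in(0,1)$. Write $r=1/(a_1+1/(a_2+\cdots+1/a_n))$ with $a_n\geq 2$, and take $v_0=(1,0)$ and $v_1=(0,1)$. We identify a vector $(i,j)$ with the slope $i/j$, so that $v_{n+1}$ has slope $r$. We recall the following standard description~\cite{ASWY,LS}. The group $G_s$ of the two-bridge link of slope $s$ is the quotient of the free group on two meridians by the loop $\alpha_s$ of slope $s$ on the bridge sphere. The holonomy $\rho$ of $M$ determines a Markoff map with $\phi(\infty)=\phi(r)=0$, such that $\rho(\alpha_s)$ is the square of an element of $\mathrm{PSL}_2(\CC)$ of trace $\pm\phi(s)$. Thus $P_1=(0,x_1,\pm ix_1)$ with $(x_1^2-2)^2\in k(M)$, giving the degree bound. Since $\rho(G_r)$ has no elliptic elements, the only possible value of $\phi$ in $(-2,2)$ is $0$.

Suppose that $\phi(s)=0$ for some $s\in\QQ$. Then $\alpha_s$ is trivial in $G_r$, so $G_s$ surjects onto $G_r$, respecting the meridians. Killing the squares of the meridians in $G_s$ leaves a dihedral group whose order is twice the denominator of $s$. Hence the denominator of $s$ is at least that of $r$. This shows that $x_1,\dots,x_n$ are non-zero.

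Lastly, suppose that $P_k=P_l$ with $2\leq k<l\leq n$. Then the shortened itinerary $(a_1,\dots,a_{k-1},a_l,\dots,a_n)$ also carries $P_1$ to $P_{n+1}$, so $\phi$ vanishes at its final slope. Writing $q_j$ for the denominator of $v_j$, we have $q_{k-1}\leq q_{l-1}$ and $q_k<q_l$. By the recursion, this final slope has a smaller denominator than $r$, a contradiction.
\end{proof}

\section{Adelic bounds along an itinerary}

The next lemma is a form of Bowditch's escape argument~\cite{Bowditch}. Archimedean absolute values are always those induced by embeddings in $\CC$. We put $(b,B)=(2,6)$ for an archimedean absolute value, and $(b,B)=(1,1)$ otherwise.

\begin{lemma}\label{lem:escape}
Let $\phi$ take values in a field with an absolute value, and suppose that $|x_k|>B$ for some index $k$ of the itinerary. Then at least one of the following holds.
\begin{enumerate}
\item We have $|x_j|>b$ for $j\geq k$, and $|x_{j+1}|>|x_j|$ for $j>k$. In the non-archimedean case, $|x_{j+1}|=|x_j|^{a_j}|x_{j-1}|$ for $j>k$.
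\item We have $|x_j|>b$ for $j\leq k$, and $|x_{j-1}|>|x_j|$ for $j<k$. In the non-archimedean case, $|x_{j-1}|=|x_j|^{a_j}|x_{j+1}|$ for $j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Farey edges $\{v_j,\,v_{j-1}+iv_j\}$, for $0\leq i\leq a_j$, form a sequence crossed by a non-backtracking path in the dual tree. If two coordinates of a point of $X$ have absolute value at most $b$, then the third has absolute value at most $B$. Applying this to $P_k$, we find that $|\phi|>b$ at both ends of one of the edges $\{v_k,v_{k-1}\}$ and $\{v_k,v_{k-1}+v_k\}$.

Let $r,s$ be the values at the ends of this edge, and $t,t'$ the values at the two opposite vertices, with $|t|\geq|t'|$. Since $t+t'=rs$, we have
\[|t|\geq |rs|/b>\max(|r|,|s|).\]
In the non-archimedean case $tt'=r^2+s^2$ gives $|t'|<|rs|$, and so $|t|=|rs|$. Follow the sequence of edges in the direction of $t$. The next edge has values $r$ and $t$, say, at its ends. The value behind it is $s$ and the value ahead is $rt-s$, and $|rt-s|>|s|$. We are in the same situation as before, and the lemma follows by induction.
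\end{proof}

The \emph{house} of an algebraic number is the largest modulus of its conjugates, and $h$ denotes the absolute logarithmic Weil height.

\begin{proposition}\label{prop:house}
In both cases of Lemma~\ref{lem:holonomy}, the coordinates of every $P_k$ are algebraic integers, and every $x_k$ has house at most $6$. Moreover, if $a_k>6$ and $x_k=\lambda+\lambda^{-1}$, then $\lambda$ is an algebraic unit, not a root of unity, with
\[h(\lambda)\leq 5/a_k.\]
\end{proposition}

\begin{proof}
Neither alternative in Lemma~\ref{lem:escape} can hold if $|x_k|$ is periodic, or if $x_0=x_{n+1}=0$. So $|x_k|\leq B$ at every place. The third coordinate of $P_k$ is integral by~\eqref{eq:markoff}.

Write $y=x_k$, $a=a_k$ and $t_j=\phi(v_{k-1}+jv_k)$, so that $t_0=x_{k-1}$, $t_a=x_{k+1}$ and $t_{j+1}=yt_j-t_{j-1}$. If $y\neq\pm2$, then $t_j=\alpha\lambda^j+\beta\lambda^{-j}$ for some $\alpha,\beta$, and
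\[(\lambda^j+\lambda^{-j})t_0t_j-t_0^2-t_j^2=\alpha\beta(\lambda^j-\lambda^{-j})^2.\]
For $j=1$ the left side is $y^2$. Therefore
\begin{equation}\label{eq:fan}
(\lambda^a+\lambda^{-a})t_0t_a-t_0^2-t_a^2=y^2\left(\frac{\lambda^a-\lambda^{-a}}{\lambda-\lambda^{-1}}\right)^2.
\end{equation}
This is a polynomial identity on $X$, so it persists for $y=\pm2$, where it gives $4a^2\leq144$. Thus if $a>6$ then $y\notin[-2,2]$, and the unit $\lambda$ is not a root of unity.

Fix a complex embedding of $\QQ(P_k,\lambda)$, and let $\Lambda=\max(|\lambda|,|\lambda|^{-1})^a$. Since $|y^2-4|\leq40$, equation~\eqref{eq:fan} gives
\[|y|^2|\lambda^a-\lambda^{-a}|^2\leq 40\cdot144\,\Lambda.\]
If $\Lambda\geq2$ then $|\lambda^a-\lambda^{-a}|\geq\frac34\Lambda$, and so $|y|^2\Lambda\leq10240$. This last inequality is trivial if $\Lambda<2$. Now average its logarithm over all embeddings. As $y$ is a non-zero algebraic integer, we obtain $2a\,h(\lambda)\leq\log 10240<10$.
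\end{proof}

We will also need absolute values for which the growth is known exactly.

\begin{lemma}\label{lem:valuation}
Let $\kappa$ be a field of characteristic other than $2$, let $\phi$ be the universal Markoff map over $\kappa$, and let $\ell:\ZZ^2\to\RR$ be an injective homomorphism. Then $\kappa(X)$ has a non-archimedean absolute value, trivial on $\kappa$, such that $\log|\phi(v)|=|\ell(v)|$ for all primitive $v$.
\end{lemma}

\begin{proof}
Suppose that the formula holds for both vectors of a basis $v,w$. Since $|\ell(v)|$ and $|\ell(w)|$ are positive and distinct, the Newton polygon shows that the roots of
\[T^2-\phi(v)\phi(w)T+\phi(v)^2+\phi(w)^2\]
have logarithmic absolute values $|\ell(v+w)|$ and $|\ell(v-w)|$, in some order. So if the formula holds for one of $v\pm w$, then it holds for the other. Start with the appropriate monomial absolute value on $\kappa(x,y)$. The quadratic equation for $z$ is irreducible over this field, so we may extend the absolute value with $z$ corresponding to either root. The formula then holds on one Farey triangle, and propagates to all of them.
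\end{proof}

\section{Invariant correspondences}

Over $\CC$, the surface $X$ is normal and is singular only at the origin. The first lemma of this section is due to Cantat and Loray~\cite{CL}; we include the short deduction from Lemma~\ref{lem:escape}.

\begin{lemma}\label{lem:curves}
No positive word preserves a curve in $X_\CC$.
\end{lemma}

\begin{proof}
Passing to a power, we may suppose that the positive word $f$ preserves an irreducible curve $C$ and fixes each of its places at infinity. Consider the periodic itinerary defined by $f$, with $P_0$ the generic point of $C$. At a place at infinity, the sequence $|x_k|$ is periodic. But some coordinate of $P_0$ has a pole there, and hence so does $x_{-1}$ or $x_0$. This contradicts Lemma~\ref{lem:escape}.
\end{proof}

\begin{lemma}\label{lem:pi1}
The manifold $X^\circ=X(\CC)\setminus\{0\}$ is simply connected.
\end{lemma}

\begin{proof}
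With $y=\lambda+\lambda^{-1}$, the equation of $X$ becomes $(x-\lambda z)(x-\lambda^{-1}z)=-y^2$. So $y$ exhibits the Zariski open set $U=\{y\neq0,\pm2\}$ as a bundle over $\CC\setminus\{0,\pm2\}$, with fibre $\CC^\times$ and fibre coordinate $x-\lambda z$. The map $\pi_1(U)\to\pi_1(X^\circ)$ is surjective. The function $y:X^\circ\to\CC$ has local sections at $0$ and $\pm2$, so small loops around these points lift to loops that are contractible in $X^\circ$. It is therefore enough to contract a generator of the fundamental group of a fibre.

For $0\leq t\leq1$ and $\lambda\neq\pm1$, define $Q(\lambda,t)\in X$ by
\[y=\lambda+\lambda^{-1},\qquad x-\lambda z=iye^{\pi it},\qquad x-\lambda^{-1}z=iye^{-\pi it}.\]
Let $\lambda=\exp(\varepsilon e^{i\theta})$, with $\varepsilon>0$ small and $0\leq\theta\leq\pi$. Then $y$ describes a small loop around $2$. The points $Q(\lambda,0)=(iy,y,0)$ and $Q(\lambda,1)=(-iy,y,0)$ describe small loops in two lines, and these are contractible in $X^\circ$. Hence the paths $Q(e^{\varepsilon},\cdot)$ and $Q(e^{-\varepsilon},\cdot)$ are homotopic in $X^\circ$ relative to their endpoints. In the coordinate $x-e^{\varepsilon}z$ on their common fibre they are the semicircles $iye^{\pm\pi it}$, which together make up a generator.
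\end{proof}

By a theorem of \`El'-Huti~\cite{EH} (see also~\cite{CL}), the group $\operatorname{Aut}(X_\CC)$ is generated by the permutations of the coordinates, the sign changes of two coordinates, and the involution $(x,y,z)\mapsto(x,y,xy-z)$. In particular, every automorphism is defined over $\ZZ$. For a tuple $P$, we write $P^{(q)}$ for the tuple of $q$th powers of its coordinates.

\begin{proposition}\label{prop:graph}
Let $f$ be a positive word, and let $Y\subseteq X_\CC\times X_\CC$ be an irreducible surface which is preserved by $f\times f$ and dominates both factors. Then $Y$ is the graph of an automorphism $g$ of $X$. If $q=3^e$ with $e\geq0$, then the locus in $X_{\FF_3}$ where $g(P)=P^{(q)}$ has dimension at most $1$, unless $q=1$ and $g$ is the identity.
\end{proposition}

\begin{proof}
Using either projection, let $X'\to X$ be the normalization of $X$ in $\CC(Y)$. The automorphism $f$ lifts to $X'$, so it preserves the branch locus in $X^\circ$. By Zariski's purity theorem this locus is a union of curves, and by Lemma~\ref{lem:curves} it is empty. Lemma~\ref{lem:pi1} now shows that the projection is birational. So $Y$ is the graph of a birational map $g$ commuting with $f$. As $X$ is normal and affine, the set where $g$ is not regular is a union of curves. It is preserved by $f$, and so is empty. The same applies to $g^{-1}$.

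The surface $X_{\FF_3}$ is integral, so for the last claim it suffices to show that $g$ and $P\mapsto P^{(q)}$ differ on it. For $q>1$ this is clear, because Frobenius is not an automorphism. For $q=1$, let $\phi$ be the universal Markoff map. The generators above show that
\[g=(\epsilon_1\phi(u),\epsilon_2\phi(v),\epsilon_3\phi(w))\]
for some Farey triangle $u,v,w$ and signs $\epsilon_i$ with product $1$. By Lemma~\ref{lem:valuation}, the functions $\pm\phi(v)$, as $v$ runs over the Farey vertices, remain pairwise distinct over $\FF_3$. So $g$ reduces to the identity only if it is the identity.
\end{proof}

\section{Congruences in abelian extensions}

We use two results of Amoroso and Zannier~\cite{AZ}, which extend work of Amoroso and Dvornicich~\cite{AD}. Let $L/K$ be a finite abelian extension of number fields.
\begin{itemize}
\item[(A)] The height of any element of $L^\times$ that is not a root of unity is bounded below by a positive constant depending only on $[K:\QQ]$.
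\item[(B)] If a prime $\mathfrak{p}$ of $K$, of norm $Q$, ramifies in $L$, then there is a $\tau\neq1$ in $\operatorname{Gal}(L/K)$ with $\tau(\gamma)^Q\equiv\gamma^Q\pmod{\mathfrak{p}\mathcal{O}_L}$ for all $\gamma\in\mathcal{O}_L$.
\end{itemize}

Let $p$ be a prime and $0<c\leq1$. We say that a set of integers of a number field $E$ is \emph{$c$-small at $p$} if, for a proportion at least $c$ of the embeddings $E\to\Qbar_p$, all of its elements have absolute value at most $p^{-c}$. This does not depend on the choice of $E$. For $q=p^e$ with $e\geq 0$, a \emph{$(q,c)$-congruent pair} at $p$ is a pair $(P,P')$ of Galois conjugate tuples of algebraic integers such that the set of coordinates of $P'-P^{(q)}$ is $c$-small at $p$, and such that $P'\neq P$ if $q=1$.

\begin{lemma}\label{lem:congruence}
Let $[K:\QQ]\leq d$, and let $P$ be a tuple of algebraic integers with $[\Kab(P):\Kab]\leq d$. Let $p$ be a prime and $c=d^{-2}p^{-d}$. Then there are $q\in\{1,p,\dots,p^d\}$ and a $K$-conjugate $P'$ of $P$ such that $(P,P')$ is a $(q,c)$-congruent pair at $p$.
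\end{lemma}

\begin{proof}
Let $L=K(P)\cap\Kab$, and let $P^1,\dots,P^D$ be the conjugates of $P$ over $L$, so that $D\leq d$. For a tuple $u$ of variables, put
\[G(T,u)=\prod_{i=1}^D(T-u\cdot P^i)\in\mathcal{O}_L[T,u].\]
Choose a prime $\mathfrak{p}\mid p$ of $K$, of norm $Q\leq p^d$, and a Galois number field $E\supseteq K(P)$. A proportion at least $1/d$ of the embeddings $E\to\Qbar_p$ induce $\mathfrak{p}$ on $K$. We consider only these; under them, the elements of $\mathfrak{p}\mathcal{O}_E$ have absolute value at most $p^{-1/d}$.

If $\mathfrak{p}$ is unramified in $L$, let $\sigma$ be its Frobenius element, extended to $E$. Then $(\sigma G)(T^Q,u^{(Q)})\equiv G(T,u)^Q$ modulo $\mathfrak{p}$. Substituting $T=u\cdot P$ gives
\[\prod_{i=1}^D\Bigl(u^{(Q)}\cdot\bigl(P^{(Q)}-\sigma P^i\bigr)\Bigr)\equiv0\pmod{\mathfrak{p}\mathcal{O}_E}.\]
By Gauss's lemma, for each embedding there is an $i$ such that all coordinates of $P^{(Q)}-\sigma P^i$ have absolute value at most $p^{-1/d^2}$. Here we take $q=Q$.

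If $\mathfrak{p}$ ramifies in $L$, extend the element $\tau$ of (B) to $E$. For $\gamma\in\mathcal{O}_L$ we have $(\tau\gamma-\gamma)^Q\in\mathfrak{p}\mathcal{O}_L$. So the coefficients of
\[\prod_{i=1}^D\bigl(u\cdot(P-\tau P^i)\bigr)=(\tau G-G)(u\cdot P,u)\]
have absolute value at most $p^{-1/(dQ)}$. For each embedding there is then an $i$ such that all coordinates of $P-\tau P^i$ have absolute value at most $p^{-1/(d^2Q)}$. Also $\tau P^i\neq P$, since $\tau P^i$ is the image of $P$ under a $K$-automorphism acting non-trivially on $L\subseteq K(P)$. Here we take $q=1$.

In both cases, a single index $i$ serves for a proportion at least $1/d^2$ of all the embeddings.
\end{proof}

For a fixed $K$, the next lemma is contained in the relative Dobrowolski bound of Amoroso and Zannier~\cite{AZ0}. We need it uniformly in $K$.

\begin{lemma}\label{lem:gap}
For each $d$ there is a $\delta(d)>0$ such that $h(\lambda)\geq\delta(d)$ for every algebraic unit $\lambda$, other than a root of unity, in a $d$-nearly abelian field.
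\end{lemma}

\begin{proof}
Take $K$ with $[K:\QQ]\leq d$ and $D=[\Kab(\lambda):\Kab]\leq d$. The norm of $\lambda$ to $\Kab$ has height at most $d\,h(\lambda)$, so by (A) we may assume that it is a root of unity. Multiplying $\lambda$ by a root of unity, we may assume that this norm is $1$.

Let $p$ be the least prime exceeding $d$, and take $c$, $q$ and $\lambda'$ from Lemma~\ref{lem:congruence}. There is an $m$, depending only on $d$, such that integers $\alpha,\alpha'\in\Qbar_p$ with $|\alpha-\alpha'|\leq p^{-c}$ satisfy $|\alpha^{p^m}-(\alpha')^{p^m}|\leq4^{-1/c}$. Put $\beta=(\lambda')^{p^m}-\lambda^{qp^m}$. If $\beta\neq0$, then
\[\log4\leq h(\beta)\leq(q+1)p^mh(\lambda)+\log2,\]
which is a bound of the required kind. If $\beta=0$, comparing heights gives $q=1$. Then $\lambda'=\zeta\lambda$ for some root of unity $\zeta\neq1$ of $p$-power order. The norm of $\lambda'$ to $\Kab$ is $1$, because $\lambda'$ is $K$-conjugate to $\lambda$, but it also equals $\zeta^D$. This is impossible, as $p>D$.
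\end{proof}

\section{Auxiliary polynomials}

In this section we fix an itinerary $\mathbf{a}\in\{1,\dots,A\}^\ZZ$, and regard the $x_k$ as integer polynomials in the coordinates of $P_0$. On $X\times X$ we write $x_k$ and $x_k'$ for these polynomials in the coordinates of the two factors.

\begin{lemma}\label{lem:monomials}
There is a constant $C$ such that, for all large $R$, one can find at least $R^2/C$ products of the $x_k$ that are linearly independent on $X_{\Qbar}$, each having at most $C\log R$ factors and degree at most $CR$.

If $Y\subseteq X\times X$ is an irreducible subvariety over $\Qbar$ of dimension at least $3$ which dominates the first factor, then the same holds on $Y$ with $R^3/C$ products of the $x_k$ and $x_k'$, where $C$ may depend on $Y$.
\end{lemma}

\begin{proof}
We use greedy expansions, as in Ostrowski numeration. Suppose that $w_0,w_1,\dots$ are positive numbers with
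\begin{equation}\label{eq:ratios}
1+\frac{1}{A+1}\leq\frac{w_{i+1}}{w_i}\leq A+1.
\end{equation}
Then every $s\in[0,R]$ lies within $w_0$ of a sum $\sum b_iw_i\leq s$ with integers $0\leq b_i\leq A+1$, of which $O(\log R)$ are non-zero.

Define positive numbers $\xi_k,\eta_k$ for $k\in\ZZ$ by $\xi_0=\eta_0=1$ and the continued fractions
\[\xi_{k+1}/\xi_k=[a_k;a_{k-1},a_{k-2},\dots],\qquad\eta_{k-1}/\eta_k=[a_k;a_{k+1},a_{k+2},\dots].\]
All these ratios lie in the range~\eqref{eq:ratios}. The sequences $\xi_k$ and $(-1)^k\eta_k$ satisfy the same recursion as $v_k$, so there is a linear automorphism $\Psi$ of $\RR^2$ with $\Psi(v_k)=(\xi_k,(-1)^k\eta_k)$. In particular,
\begin{equation}\label{eq:degree}\deg x_k=O(\xi_k+\eta_k).\end{equation}

Apply Lemma~\ref{lem:valuation} with $\ell(v_0)=1$ and with $\ell(v_{-1})\in(-1,0)$ irrational. Put $u_k=v_k$ for $k\geq0$, and $u_k=(-1)^kv_k$ for $k<0$. The recursion gives $\ell(u_k)>0$ for all $k$, so
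\[\log\Bigl|\prod x_k^{b_k}\Bigr|=\ell\Bigl(\sum b_ku_k\Bigr).\]
The series $\sum_{k\geq0}\eta_k$ and $\sum_{k<0}\xi_k$ converge. Hence, for $0\leq b_k\leq A+1$,
\[\Psi\Bigl(\sum b_ku_k\Bigr)=\Bigl(\sum_{k\geq0}b_k\xi_k,\ \sum_{k<0}b_k\eta_k\Bigr)+O(1).\]
Using greedy expansions in both coordinates, we come within $O(1)$ of every point of $[0,R]^2$. This produces $\gg R^2$ distinct vectors $\sum b_ku_k$. The corresponding products have distinct absolute values, and so are linearly independent. Each has $O(\log R)$ factors, and has degree $O(R)$ by~\eqref{eq:degree}.

Now consider $Y$. Some coordinate of the second factor is transcendental over the function field $\Qbar(X)$ of the first. So $\Qbar(Y)$ has a non-archimedean absolute value, trivial on $\Qbar(X)$, for which $|x_{-1}'|>1$ or $|x_0'|>1$. Suppose that the first alternative of Lemma~\ref{lem:escape} holds; the second is handled in the same way, with $\eta_k$ in place of $\xi_k$. For large $k$ the numbers $n_k=\log|x_k'|$ are positive and satisfy $n_{k+1}=a_kn_k+n_{k-1}$. Hence they are comparable to $\xi_k$, and eventually satisfy~\eqref{eq:ratios}. Greedy expansions now give $\gg R$ products of the $x_k'$ with distinct absolute values, each with $O(\log R)$ factors and of degree $O(R)$. These are linearly independent over $\Qbar(X)$, and we multiply them by the products found above.
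\end{proof}

We next combine these products into a polynomial that vanishes to high order along a variety in characteristic $3$, in the spirit of Dobrowolski's method~\cite{Dobrowolski}.

\begin{lemma}\label{lem:auxiliary}
Let $J\subseteq\ZZ[t_1,\dots,t_n]$ be an ideal containing $3$ whose zero locus over $\overline{\FF}_3$ has dimension at most $s$. Let $0<c\leq1$ and $C\geq1$. The following holds for all large $R$. Given at least $R^{s+1}/C$ integer polynomials $G_i$ of degree at most $CR$, there is a combination $G=\sum\epsilon_iG_i$, with $\epsilon_i\in\{0,\pm1\}$ not all zero, which vanishes at every tuple $Q$ of algebraic integers such that
\begin{enumerate}
\item the set $\{H(Q):H\in J\}$ is $c$-small at $3$, and
\item every $G_i(Q)$ has house at most $R^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that there are exactly $M=\lceil R^{s+1}/C\rceil$ polynomials. Choose a Gr\"obner basis of the image of $J$ in $\FF_3[t]$, for a monomial order refining the degree, and lift it to $g_1,\dots,g_m\in J$ without changing degrees. There are $O(R^s)$ standard monomials of degree at most $CR$. By the division algorithm, any integer polynomial of degree at most $CR$ has the form
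\[S+3H_0+g_1H_1+\cdots+g_mH_m,\]
where $S$ is an integer combination of these standard monomials and the $H_i$ again have degree at most $CR$. Iterating, we see that the image of these polynomials in $\ZZ[t]/J^j$ is contained in a group with $O(j^mR^s)$ generators. This group is killed by $3^j$, so its order is at most $\exp(O(j^{m+1}R^s))$.

Take $j=\lceil(\log R)^2\rceil$. For large $R$ this order is less than $2^M$. Two subset sums of the $G_i$ therefore agree modulo $J^j$, and we let $G\in J^j$ be their difference. If $Q$ is as in the statement and $G(Q)\neq0$, then the product formula for the algebraic integer $G(Q)$ gives
\[c^2j\log3\leq\log(MR^C)=O(\log R),\]
which is false for large $R$.
\end{proof}

\section{Congruent pairs}

For $\mathbf{a}\in\{1,\dots,A\}^\ZZ$, let $B_N(\mathbf{a})$ be the set of points $P\in X(\Qbar)$ with algebraic integer coordinates such that $x_k(P)$ has house at most $6$ for all $|k|\leq N$. This set is Galois stable, and depends only on the $a_k$ with $|k|\leq N$. Given $q=3^e$ with $e\geq0$, and $0<c\leq1$, let $T_N(\mathbf{a})$ be the set of $(q,c)$-congruent pairs $(P,P')$ at $3$ with $P\in B_N(\mathbf{a})$. Let $T_N$ be the union of the $T_N(\mathbf{a})$ over all $\mathbf{a}\in\{1,\dots,A\}^\ZZ$.

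\begin{lemma}\label{lem:pairs}
For any $A$, $q$ and $c$, the set $T_N$ is finite when $N$ is large.
\end{lemma}

We first explain why this is enough.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:pairs}]
Let $M$ belong to either family, with $k(M)$ $d$-nearly abelian, and take the Markoff map and itinerary of Lemma~\ref{lem:holonomy}. The points $P_k$ are defined over an $8d$-nearly abelian field, and the units $\lambda$ of Proposition~\ref{prop:house} lie in $16d$-nearly abelian fields. By that proposition and Lemma~\ref{lem:gap}, every $a_k$ is at most
\[A=\max\bigl(6,\lceil5/\delta(16d)\rceil\bigr).\]

Put $c=(8d)^{-2}3^{-8d}$, and choose $N\geq2$ so that Lemma~\ref{lem:pairs} applies for each $q\in\{1,3,\dots,3^{8d}\}$. Let $\Sigma$ be the finite set of first coordinates of the pairs in the resulting sets $T_N$. Both $N$ and $\Sigma$ depend only on $d$. By Lemma~\ref{lem:congruence}, $\Sigma$ contains every point of every $B_N(\mathbf{a})$ that is defined over an $8d$-nearly abelian field.

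If $M$ is a bundle, Proposition~\ref{prop:house} shows that $P_0\in\Sigma$, which leaves finitely many commensurability classes. If $M$ is a link complement, it shows that $P_k\in\Sigma$ whenever $N<k<n-N$; here we shift the itinerary by $k$ and extend it arbitrarily to an element of $\{1,\dots,A\}^\ZZ$. These points are distinct, so $n\leq2N+1+\#\Sigma$. Hence there are only finitely many possible itineraries.
\end{proof}

The same argument proves the assertion about periodic points in the introduction. After conjugation, a power of a pseudo-Anosov automorphism is a positive word. Lemma~\ref{lem:escape} puts its algebraic periodic points in every $B_N(\mathbf{a})$, for one periodic itinerary $\mathbf{a}$, and Lemmas~\ref{lem:congruence} and~\ref{lem:pairs} apply.

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
The Zariski closures of the sets $T_N$ in $X\times X$ over $\Qbar$ decrease with $N$, so for large $N$ they are all equal to some $W$. Suppose that $\dim W\geq1$. For every component $Y$ of $W$ and every $N$, the set $T_N\cap Y$ is dense in $Y$.

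Each $F_a$ is an automorphism with integer coefficients, so $F_a(P^{(q)})\equiv F_a(P)^{(q)}$ modulo $3$, and $F_a\times F_a$ preserves $(q,c)$-congruent pairs. Shifting the itinerary, we see that each element of $T_{N+1}$ is sent into $T_N$ by $F_a\times F_a$ for some $a\leq A$. Hence every component of $W$ of maximal dimension is mapped onto such a component by some $F_a\times F_a$. There are finitely many components, so one of them, $Y$, has positive dimension and is preserved by $f\times f$ for a positive word $f$.

The closures of the two projections of $Y$ are irreducible and preserved by $f$. Neither is a curve, by Lemma~\ref{lem:curves}. Neither is a point, since $Y$ contains infinitely many pairs of Galois conjugates. So $Y$ dominates both factors.

For each $N$, consider the itineraries $\mathbf{a}$ for which $T_N(\mathbf{a})\cap Y$ is dense in $Y$. There are only finitely many different sets $T_N(\mathbf{a})$, and $Y$ is irreducible, so these itineraries form a non-empty closed subset of $\{1,\dots,A\}^\ZZ$. These subsets decrease with $N$. By compactness, we may fix one $\mathbf{a}$ that works for every $N$.

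Suppose that $\dim Y\geq3$. Let $J$ be the ideal, in the six coordinates of $(P,P')$, generated by $3$, the equation of $X$ in $P$, and the coordinates of $P'-P^{(q)}$. Its zero locus has dimension $2$, and its set of values at any pair in $T_N$ is $c$-small at $3$. For large $R$, take the $R^3/C$ products given by Lemma~\ref{lem:monomials}, and choose $N$ so large that they involve only indices $|k|\leq N$. Their values on $T_N(\mathbf{a})$ have house at most $6^{C\log R}\leq R^{2C}$. By Lemma~\ref{lem:auxiliary} with $s=2$, a non-trivial combination of them vanishes on $T_N(\mathbf{a})$, and hence on $Y$. This contradicts their linear independence.

So $Y$ is a surface, and by Proposition~\ref{prop:graph} it is the graph of an automorphism $g$. If $q=1$ then $g$ is not the identity, because $P'\neq P$ for our pairs. Now let $J$ be the ideal, in the three coordinates of $P$, generated by $3$, the equation of $X$, and the coordinates of $g(P)-P^{(q)}$. By Proposition~\ref{prop:graph}, its zero locus has dimension at most $1$. For every $N$, the first coordinates of the pairs in $T_N(\mathbf{a})\cap Y$ form a dense subset of $X$, and at each of them the set of values of $J$ is $c$-small at $3$. Take the $R^2/C$ products on $X$ given by Lemma~\ref{lem:monomials}, and choose $N$ as before. By Lemma~\ref{lem:auxiliary} with $s=1$, a non-trivial combination of them vanishes on this dense subset. This again contradicts their linear independence, and so $W$ is finite.
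\end{proof}

\end{document}
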